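\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\mc}{\mathsf{mc}}

\title{The threshold for robust criticality of joins with cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
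A $k$-critical graph is robustly critical if ordinary $(k-1)$-coloring is its only unsolvable DP-coloring problem with lists of size $k-1$. Bernshteyn, Kaul, Mudrock, and Sharma proved that the join of a critical graph with $m$ edges and a clique of size $100m^3$ is robustly critical. We show that a clique of size $(2/3+o(1))m$ is enough and that the constant $2/3$ is best possible. For the list-coloring version of the problem, we show that a clique of size $3n$ is enough, where $n$ is the number of vertices. This yields strongly critical graphs that are not robustly critical, solving a problem of the same authors. Our method also determines asymptotically how many universal vertices are needed, in the worst case, to make the DP-chromatic number of a graph equal to its chromatic number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. A graph $G$ is \emphd{$k$-critical} if $\chi(G)=k$ and all its proper subgraphs are $(k-1)$-colorable. It is \emphd{$k$-vertex-critical} if $\chi(G)=k$ and all its proper induced subgraphs are $(k-1)$-colorable. Such a graph only just fails to be $(k-1)$-colorable, so one may hope that any change to the coloring problem makes it solvable.

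For list-coloring, this hope was formalized by Stiebitz, Tuza, and Voigt \cite{STV}. A $k$-critical graph is \emphd{strongly critical} if it can be properly colored from any assignment of lists of size $k-1$ in which the lists are not all the same. A $k$-vertex-critical graph with this property is \emphd{strongly chromatic-choosable} \cite{KM}. Bernshteyn, Kaul, Mudrock, and Sharma \cite{BKMS} carried the idea over to the DP-coloring of Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{defn}[Covers and robust criticality]
A \emphd{cover} $\mathcal H=(L,H)$ of $G$ consists of a graph $H$, whose vertices are called \emphd{colors}, and a partition of $V(H)$ into independent \emphd{lists} $L(v)$, $v\in V(G)$. The edges between $L(v)$ and $L(w)$ form a matching, which is empty unless $vw\in E(G)$. A \emphd{proper coloring} selects pairwise non-adjacent colors, one from each list, and $\mathcal H$ is \emphd{bad} if there is no proper coloring. The cover is \emphd{$q$-fold} if all lists have size $q$, and $\chi_\DP(G)$ is the least $q$ for which no $q$-fold cover is bad.

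A $q$-fold cover is \emphd{canonical} if each list can be labeled bijectively by $[q]$ so that, for all $vw\in E(G)$, a color of $v$ is adjacent to a color of $w$ exactly when their labels agree. A $k$-critical graph is \emphd{robustly critical} if all its bad $(k-1)$-fold covers are canonical.
\end{defn}

Robust criticality implies strong criticality, and it has been applied to DP-coloring of Cartesian products \cite{KMS}. A general source of examples is the \emphd{join} $G\vee K_t$, obtained by adding $t$ universal vertices to $G$.

\begin{thm}[{Bernshteyn--Kaul--Mudrock--Sharma \cite[Theorems 1.4 and 1.10]{BKMS}}]\label{theo:old}
Let $G$ be a critical graph with $m$ edges. Then $G\vee K_t$ is strongly critical for $t\geq 3m$ and robustly critical for $t\geq 100m^3$.
\end{thm}

The authors of \cite{BKMS} asked how far these bounds can be lowered. Our main result gives the asymptotically exact answer for robust criticality.

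\begin{thm}[Cliques of linear size suffice]\label{theo:main}
For every $\epsilon>0$ there is a constant $C$ with the following property. If $G$ is a critical graph with $m$ edges and $t\geq(2/3+\epsilon)m+C$, then $G\vee K_t$ is robustly critical.
\end{thm}

\begin{thm}[The constant $2/3$ is optimal]\label{theo:lower}
For every $s\geq1$ there is a $4$-critical graph $G_s$ with $O(s)$ vertices and $3s^2+O(s)$ edges such that $G_s\vee K_t$ is not robustly critical for any $t\leq 2s^2-2$.
\end{thm}

The constant $C$ does not depend on $\chi(G)$. The graphs $G_s\vee K_{k-4}$ show that $2/3$ is optimal for each fixed chromatic number $k\geq4$. For list-coloring, the number of edges can be replaced by the number of vertices.

\begin{thm}[Smaller cliques suffice for list-coloring]\label{theo:list}
If $G$ is a vertex-critical graph with $n$ vertices and $t\geq3n$, then $G\vee K_t$ is strongly chromatic-choosable. If $G$ is also critical, then $G\vee K_t$ is strongly critical.
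\end{thm}

This improves \cite[Theorems 1.4 and 1.6]{BKMS}. Combined with Theorem~\ref{theo:lower}, it solves \cite[Problem 1.11]{BKMS}, which asks for a graph separating the two notions of criticality.

\begin{cor}\label{cor:separate}
For all large $s$, the graph $G_s\vee K_{2s^2-2}$ is strongly critical but not robustly critical.
\end{cor}

These questions go back to Ohba's theorem \cite{Ohba} that $G\vee K_t$ has equal chromatic and list-chromatic numbers when $t$ is large. For DP-coloring, let $Z_\DP(G)$ be the least $t$ with $\chi_\DP(G\vee K_t)=\chi(G)+t$, and let $Z_\DP(n)$ be its maximum over $n$-vertex graphs. Bernshteyn, Kostochka, and Zhu \cite{BKZ} proved that $Z_\DP(G)\leq3m$ for graphs with $m$ edges and that $Z_\DP(n)\geq n^2/4-O(n)$, the lower bound coming from $K_{n/2,n/2}$. Zhang and Dong \cite{ZD} obtained $Z_\DP(G)\leq\lceil 4(k+1)m/(2k+1)\rceil$, where $k=\chi(G)$, and $Z_\DP(n)\leq n^2-(n+3)/2$. (See \cite{Sikora} for the analogous problem for the Alon--Tarsi number.) Our method closes the gap asymptotically. Write $\mc(G)$ for the size of a maximum cut in $G$.

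\begin{thm}[The asymptotics of $Z_\DP$]\label{theo:Z}
For every $\epsilon>0$ there is a constant $C$ such that $Z_\DP(G)\leq(1+\epsilon)\mc(G)+C$ for all graphs $G$. Consequently, $Z_\DP(n)=(1/4+o(1))n^2$.
\end{thm}

The arguments of \cite{BKZ,ZD,BKMS} rest on the following observation: two non-adjacent colors of the clique that have a common neighbor in $L(v)$ together remove only one color from $L(v)$. Those arguments collect such savings a few at a time, using up clique vertices as they go. We instead take a uniformly random proper coloring of the whole clique. Switching arguments show that each vertex either receives many savings or is almost consistently matched with the clique. This reduces the problem, with no loss in the leading constant, to covers that are canonical outside $G$. The constant $2/3$ then comes from a counting argument.

We do not determine the error term in Theorem~\ref{theo:main}, and we do not claim that the constant in Theorem~\ref{theo:list} is optimal.

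\begin{prob}
Is $t\geq 2m/3$ already enough in Theorem~\ref{theo:main}?
\end{prob}

\begin{prob}
Is every $k$-vertex-critical graph with at most $2k-1$ vertices strongly chromatic-choosable? For odd antiholes this is a conjecture of Fiujlaali and McDonald \cite{FM}.
\end{prob}

The paper is organized as follows. In \S\ref{sec:basics} we treat covers that are canonical outside $G$, and in \S\ref{sec:reduction} we reduce the general case to them. Theorems~\ref{theo:main} and \ref{theo:Z} are proved in \S\ref{sec:main}, Theorem~\ref{theo:lower} in \S\ref{sec:lower}, and Theorem~\ref{theo:list} in \S\ref{sec:list}.

\section{Some basic facts on covers and permutation systems}\label{sec:basics}

A bad cover stays bad if we delete colors or add edges. A $q$-fold cover of $G$ is \emphd{full} if the matchings corresponding to the edges of $G$ are all perfect.

\begin{pro}[{\cite[\S1, Proposition 1.9, and Corollary 2.3]{BKMS}}]\label{prop:basic}
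Complete graphs and odd cycles are robustly critical. If $G$ is robustly critical, then so is $G\vee K_1$. A $k$-critical graph is robustly critical if all its bad full $(k-1)$-fold covers are canonical.
\end{pro}

We also use the following consequence of the concavity of $\log(1-w)$. If $0<\lambda<1$ and $0\leq w_j\leq1-\lambda$ for all $j$, then
\begin{equation}\label{eq:product}
\prod_j(1-w_j)\,\geq\,\lambda^{\sum_jw_j/(1-\lambda)}.
\end{equation}

\begin{defn}[Permutation systems and schemes]
A \emphd{permutation system} $\pi$ on $G$, with a finite set $\Lambda$ of \emphd{labels}, assigns a permutation $\pi_{vw}$ of $\Lambda$ to each ordered pair of adjacent vertices so that $\pi_{wv}=\pi_{vw}^{-1}$. A map $\phi\colon V(G)\to\Lambda$ \emphd{violates} the edge $vw$ if $\pi_{vw}(\phi(v))=\phi(w)$.

Let $b_1,b_2,\ldots$ be independent uniformly random labels. An \emphd{$r$-scheme} is a rule that inspects $b_1,b_2,b_3$ and then selects a map $j\colon V(G)\to[r]$. It produces the random map $\phi(v)=b_{j(v)}$, and it \emphd{succeeds} if $\phi$ violates no edge.
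\end{defn}

For an edge $e=vw$, let $D_e$ be the set of labels moved by $\pi_{vw}$. Put $\delta_e=|D_e|/|\Lambda|$ and $\delta(\pi)=\max_e\delta_e$. A \emphd{twist} of $e$ is an assignment of two distinct labels to $v$ and $w$ that violates $e$. It \emphd{lies on} the unordered pair of these labels, both of which belong to $D_e$. Thus $e$ has exactly $|D_e|$ twists. Since $\pi_{vw}$ is a permutation, for every $D\subseteq\Lambda$,
\begin{equation}\label{eq:balance}
\text{$vw$ has equally many twists in $D\times(\Lambda\setminus D)$ and in $(\Lambda\setminus D)\times D$.}
\end{equation}

\begin{lem}\label{lem:model}
For every $0<\epsilon<1/2$ there are $c>0$ and $N_0$ with the following property. Let $G$ be a $k$-critical graph with $k\geq4$ and $m$ edges. Let $\pi$ be a permutation system on $G$ with $N\geq N_0$ labels, where $m\leq(3/2-\epsilon)N$. Then some $(k-1)$-scheme succeeds with probability at least $c\,\delta(\pi)$.
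\end{lem}

\begin{proof}
Put $\delta=\delta(\pi)$, which we may assume is positive. Let $\mu$ denote the uniform probability measure on powers of $\Lambda$.

For each edge $e$, fix a proper $(k-1)$-coloring of $G-e$ with classes $V_1,\ldots,V_{k-1}$, where $V_1$ contains both ends of $e$. At most two classes are incident to more than $2m/3$ edges, and we number the classes so that these are among $V_1,V_2,V_3$. Let $xN$, $yN$, $zN$ be the numbers of edges joining $V_1$ to $V_2$, $V_1$ to $V_3$, and $V_2$ to $V_3$, respectively. We may assume that
\[
x\geq y\qquad\text{and}\qquad x+y+z\leq3/2-\epsilon.
\]
Let $C_{12}\subseteq\Lambda^2$ consist of the pairs that, when assigned to $V_1$ and $V_2$, violate an edge between these classes. Define $C_{13}$ and $C_{23}$ likewise. The rows and columns of these three sets have measure at most $x$, $y$, and $z$, respectively. For $i\in\Lambda$, put
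\[
A_i=\{a:(i,a)\notin C_{12}\}\qquad\text{and}\qquad B_i=\{b:(i,b)\notin C_{13}\}.
\]
All this notation depends on $e$.

Call a triple $(i,a,b)$ \emphd{good} if, for some edge $e$, we have $i\in D_e$, $a\in A_i$, $b\in B_i$, and $(a,b)\notin C_{23}$. Consider the scheme that, when $(b_1,b_2,b_3)$ is good, uses the classes of such an edge $e$. Then no edge within $V_1\cup V_2\cup V_3$ is violated. For $j\geq4$, each edge from $V_j$ to an earlier class rules out one value of $b_j$, and there are at most $2m/3\leq(1-2\epsilon/3)N$ such edges. By \eqref{eq:product}, the conditional probability of success is bounded below in terms of $\epsilon$. So it is enough to show that the good triples have measure $\Omega_\epsilon(\delta)$.

\medskip\noindent\textbf{Case 1: $\delta\leq1/2+\epsilon/10$.}
Take $e$ with $\delta_e=\delta$, and put $D=D_e$. Suppose first that $x<1/2$. No edge has more than $\delta N$ twists, so $\mu(C_{23})\leq z\delta+1/N$. For each $i\in D$, the pairs $(a,b)$ that make $(i,a,b)$ good therefore have measure at least
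\[
(1-x)(1-y)-z\delta-\frac1N\,\geq\,\frac{3/2-x-y-z}{2}-\frac{z\epsilon}{10}-\frac1N\,\geq\,\frac\epsilon4.
\]
Here the first inequality uses $(1/2-x)(1/2-y)\geq0$.

Now suppose that $x\geq1/2$, so $y+z\leq1-\epsilon$. Then every pair $(i,a)$ with $i\in D$ and $a\in A_i$ extends to at least $\epsilon N$ good triples. Let $\alpha$ be the average of $\mu(A_i)$ over $i\in D$. The edges from $V_1$ to $V_2$ have at least $|D|((1-\alpha)N-1)$ twists in $D\times\Lambda$, and at least $|D|((1-\alpha)N-|D|)$ twists in $D\times(\Lambda\setminus D)$. They have at most $xN|D|$ twists altogether. By \eqref{eq:balance}, $x\geq2(1-\alpha)-\delta-1/N$, and hence $\alpha\geq\epsilon/4$. This settles Case 1.

\medskip\noindent\textbf{Case 2: $\delta>1/2+\epsilon/10$.}
If the assertion fails, then there is a sequence of examples with $N\to\infty$ in which the good triples have measure $o(1)$. Below, ``almost all'' means all but a fraction $o(1)$, uniformly in $e$. Call an edge $e$ \emphd{heavy} if $\delta_e>1/2+\epsilon/10$.

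\begin{cl}\label{cl:types}
Every heavy edge $e$ satisfies either \textup{(I)} $y+z\leq1-\epsilon/2$ or \textup{(II)} $x+y\leq1/2$.
\end{cl}

\begin{proof}
Otherwise $y\leq x<1/2-\epsilon/2$ and $z<1-\epsilon$. For $b\in\Lambda$, let $p(b)$ be the fraction of labels $i\in D_e$ with $b\notin B_i$. At least $\epsilon N$ labels $a$ satisfy $(a,b)\notin C_{23}$. For each of them, at least $((1-p(b))\delta_e-x)N$ labels $i$ make $(i,a,b)$ good. Hence $p(b)\geq1-2x-o(1)$ for almost all $b$. Since $\mu(B_{i'})>1/2$ for all $i'$, the average of $\mu(B_{i'}\setminus B_i)$ over $(i,i')\in D_e^2$ is at least $1/2-x-o(1)$.

On the other hand, $\mu(A_i\cap A_{i'})\geq\epsilon$. For each $a$ in this intersection, at least $(\mu(B_i\cup B_{i'})-z)N$ labels $b$ make one of $(i,a,b)$ and $(i',a,b)$ good. So almost all $(i,i')\in D_e^2$ satisfy
\[
\mu(B_{i'}\setminus B_i)\,\leq\,z-(1-y)+o(1)\,\leq\,1/2-x-\epsilon+o(1),
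\]
a contradiction.
\end{proof}

Under (I), every pair in $(D_e\times\Lambda)\setminus C_{12}$ extends to at least $\epsilon N/2$ good triples. Under (II), every pair outside $C_{23}$ extends to at least $(\delta_e-x-y)N\geq\epsilon N/10$ good triples.

Suppose a pair $\{a,b\}$ carries at most two twists, one of which belongs to a heavy edge $e$. Then $a,b\in D_e$. As $e$ lies inside $V_1$, only the other twist can place $(a,b)$ or $(b,a)$ in $C_{12}$ or $C_{23}$. So one of these two ordered pairs avoids both sets, and $\{a,b\}$ is contained in at least $\epsilon N/10$ good triples. It follows that there are only $o(N^2)$ such pairs.

Give each twist of each edge $f$ the weight $1/\delta_f$. The total weight is at most $mN\leq(3/2-\epsilon)N^2$. Every twist has weight at least $1/\delta$, and twists of non-heavy edges have weight at least $2-\epsilon/2$. Thus, with $o(N^2)$ exceptions, a pair that carries at least two twists has weight at least $\min\{3/\delta,\,4-\epsilon\}\geq3$.

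Finally, take $e$ with $\delta_e=\delta$. If (II) holds, then almost all ordered pairs are in $C_{23}$, so almost all unordered pairs carry at least two twists. The total weight is then at least $(3/2-o(1))N^2$, a contradiction. If (I) holds, then almost all of $D_e\times\Lambda$ is in $C_{12}$. So almost all pairs within $D_e$ carry at least two twists. Moreover, by \eqref{eq:balance}, at least $(2\delta(1-\delta)-o(1))N^2$ twists lie on pairs with exactly one label in $D_e$. Up to $o(1)$, the total weight divided by $N^2$ is at least
\[
\frac{\delta^2}{2}\min\Big\{\frac3\delta,\,4-\epsilon\Big\}+2(1-\delta)\,\geq\,\min\Big\{2-\frac\delta2,\ 2\delta^2-2\delta+2-\frac\epsilon2\Big\}\,\geq\,\frac32-\frac\epsilon2.
\]
This is again a contradiction.
\end{proof}

\section{From covers to permutation systems}\label{sec:reduction}

Let $J=G\vee K_t$, and let $U$ be the set of the $t$ added vertices. A cover $(L,H)$ of $J$ is \emphd{$r$-saturated} if:
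\begin{itemize}
\item $|L(u)|=t+r$ for $u\in U$, and $|L(v)|\in\{t+r,\,t+r+1\}$ for $v\in V(G)$; and
\item every color of a vertex in $U$ has a neighbor in each of the other lists.
\end{itemize}
This section is devoted to the following lemma. Note that its conclusion does not mention the cover.

\begin{lem}\label{lem:reduce}
For every $\eta>0$, the following holds for all sufficiently large $m$. Let $G$ be a graph with $m$ edges and minimum degree at least $r\geq2$, and let $m/2\leq t\leq2m$. Suppose $G\vee K_t$ has a bad $r$-saturated cover. Then there is a permutation system $\pi$ on $G$ with label set $U$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:a} Every $r$-scheme succeeds with probability at most $\eta$.
\item\label{item:b} If some list has size $t+r+1$, then there are a vertex $z\in V(G)$ and sets $X_w\subseteq U$, $w\in N_G(z)$, with $\sum_w|X_w|\leq\deg_G(z)+\sqrt{2m}$ and the following property. For every $r$-scheme on $G-z$, the probability that it succeeds and $\phi(w)\notin X_w$ for all $w\in N_G(z)$ is at most $\eta$.
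\end{enumerate}
\end{lem}

Fix $G$, $r$, $t$, and the cover. Observe that $|V(G)|\leq m$ and $r\leq\sqrt{2m}$. All asymptotic notation refers to $m\to\infty$.

\subsection{A random coloring of the clique}

For a color $c$ of a vertex $u\in U$ and for $y\in V(J)\setminus\{u\}$, let $y[c]$ be the neighbor of $c$ in $L(y)$. Put $u[c]=c$. The map $c\mapsto y[c]$ is injective on each list $L(u)$.

Let $T$ be a uniformly random proper coloring of the clique $U$. For $y\in V(J)$ and $a\in U$, define
\[
y^a=y[T(a)],\qquad R(y)=L(y)\setminus\{y^a:a\in U\},\qquad s(y)=|R(y)|-r\geq0.
\]
We think of $y^a$ as the color of $y$ with label $a$. For $A\subseteq U$, write $y^A=\{y^a:a\in A\}$. A \emphd{collision} at $y$ is a pair of distinct vertices $a,a'\in U$ with $y^a=y^{a'}$, and we then say that $a$ \emphd{collides} at $y$. At most $2s(y)$ vertices collide at $y$, and there are at least $(s(y)-1)/2$ disjoint collisions at $y$.

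We use two operations on $T$.

\emph{Recoloring} a vertex $a$ replaces $T(a)$ by a uniformly random element of $R(a)$. The set $R(a)\cup\{T(a)\}$ consists of the colors of $a$ compatible with the rest of $T$, so recoloring preserves the uniform distribution. It changes each $s(y)$ by at most $1$.

Distinct vertices $a,u\in U$ are \emphd{swappable} if neither collides at the other. \emph{Swapping} them gives $u$ the color $u^a$ and $a$ the color $a^u$. The result is proper: the only color of $T$ adjacent to $u^a$ is $T(a)\neq a^u$, and symmetrically for $a^u$. For fixed $a$ and $u$, swapping is injective, since $T(a)=a[u^a]$ and $T(u)=u[a^u]$. It changes each $s(y)$ by at most $2$.

\begin{lem}\label{lem:switch}
Let $y\in V(J)$ and $d\geq1$. Choose $a,u\in U$ uniformly and independently, and then choose $c\in R(a)$ uniformly. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{s1} $\Pr[s(y)\leq d\text{ and }a\text{ collides at }y]=O(d/t)$;
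\item\label{s2} $\Pr[s(y)\leq d\text{ and }y[c]\notin R(y)]=O(d/t)$;
\item\label{s3} $\Pr[s(y)\leq d\text{ and }y[u^a]\neq y^a]=O((d+r)/t)$;
\item\label{s4} $\Pr[s(y)\leq d\text{ and }y[u[c]]\neq y[c]]=O((d+r)/t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may ignore the event that two of $a$, $u$, $y$ coincide. Part \ref{s1} is immediate. If $y[c]\notin R(y)$, then $y[c]=y^b$ for some $b\neq a$, so $a$ collides at $y$ once it is recolored with $c$. Thus \ref{s2} follows from \ref{s1}. In the same way, recoloring reduces \ref{s4} to \ref{s3}.

For \ref{s3}, we may assume $d\geq r$. If $s(y)\leq d$ and $s(a)\geq4d$, then $|R(y)|\leq2d\leq|R(a)|/2$, so $y[c]\notin R(y)$ for at least half of the choices of $c$. By \ref{s2}, this case has probability $O(d/t)$, and the same holds with $u$ in place of $a$. So we may assume $s(a),s(u)<4d$. By \ref{s1}, we may then assume that $a$ and $u$ are swappable.

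Given $T$ and $u$ with $s(y)\leq d$, at most $2d+1$ vertices $a$ that do not collide at $u$ satisfy $y[u^a]\in R(y)\cup\{y^u\}$. This case therefore also has probability $O(d/t)$. In the remaining case, $y[u^a]=y^b$ for some $b\notin\{a,u\}$. After swapping $a$ and $u$, the vertex $u$ collides at $y$ and $s(y)\leq d+2$. Since swapping is injective, \ref{s1} completes the proof.
\end{proof}

Put $K=m^{0.1}$. Call $T$ \emphd{poor} if at most $m^{-0.02}t$ vertices $u\in U$ have $s(u)\geq K$, and \emphd{rich} otherwise. If $T$ is poor, then all but $o(t^2)$ pairs are swappable. For $w\in V(G)$, call $a\in U$ \emphd{$\theta$-rigid} at $w$ if $w[p^a]\neq w^a$ for at most $\theta t$ vertices $p\in U$. This property depends only on $T(a)$.

\begin{lem}\label{lem:rigid}
Let $w\in V(G)$ and $\theta>0$, and choose $a\in U$ uniformly. The probability that $T$ is poor, $a$ collides at $w$, and $a$ is $\theta$-rigid at $w$ is at most $\theta+o(1)$.
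\end{lem}

\begin{proof}
Consider tuples $(T,a,b,u)$ in which $a,b,u$ are distinct, $a$ is $\theta$-rigid at $w$, $w^a=w^b$, and $b,u$ are swappable. Suppose $T$ is poor and has $\rho$ vertices $a$ that are $\theta$-rigid and collide at $w$. We can choose a suitable $b$ for each of them injectively, so $T$ occurs in at least $\rho t-o(t^2)$ tuples.

Swap $b$ and $u$ to obtain $T'$. The map $(T,a,b,u)\mapsto(T',a,b,u)$ is injective, so it suffices to show that each $T'$ occurs in at most $\theta t^2$ images. There are $t$ choices for $a$, and $T(a)=T'(a)$. The color $T(b)$ is adjacent to $w^a$ but not to $T(a)$, so $w[b^a]\neq w^a$. By rigidity, there are at most $\theta t$ choices for $b$. Now $T(b)$ is determined as the neighbor of $w^a$ in $L(b)$, and $u$ is the only vertex whose color in $T'$ is adjacent to $T(b)$.
\end{proof}

\subsection{Construction of the permutation system}

Put $\zeta=\eta/1000$. From now on, implied constants may depend on $\zeta$. Choose $u_0\in U$ uniformly, and then choose an $r$-element set $I\subseteq R(u_0)$ uniformly. Write $y[I]=\{y[c]:c\in I\}$. Independently of everything else, choose a uniformly random sequence $A=(p_1,\ldots,p_h)$ of $h=\lceil m^{0.7}\rceil$ distinct vertices of $U$. We also regard $A$ as a set.

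For $v\in V(G)$, let $d(v)=10\deg_G(v)+m^{0.01}$. Then $d(v)\geq r$ and
\begin{equation}\label{eq:dsum}
\sum_{v\in V(G)}d(v)/t\,=\,O(m^{0.01}).
\end{equation}
Call $v$ \emphd{late} if $s(v)>d(v)$. Otherwise, call $v$ \emphd{tame} if $s(v)\leq\zeta t$ and \emphd{wild} if $s(v)>\zeta t$. The wild vertices lie in the fixed set $\{v:d(v)>\zeta t\}$, which has size $O(1)$. Late vertices will be colored greedily at the very end.

For each tame or wild $v$, we define a map $f_v\colon U\to L(v)$. If $a$ does not collide at $v$, put $f_v(a)=v^a$. The colliding labels are treated as follows.
\begin{itemize}
\item If $v$ is tame, send them into $R(v)\setminus v[I]$ by a fixed rule, using each color at most twice. This is possible because that set has at least $s(v)$ elements.
\item If $v$ is wild, send them by an independent uniformly random injection into
\[
Q_v=L(v)\setminus\{v^a:a\text{ does not collide at }v\}.
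\]
This set has more elements than there are colliding labels, and $|Q_v|\geq|R(v)|>\zeta t$.
\end{itemize}
Thus $f_v$ is at most two-to-one, and it is injective if $v$ is wild or $s(v)=0$.

Let $vw$ be an edge with no late end. A label is \emphd{suspect} for $vw$ if it collides at a tame end of $vw$. There are at most $4\zeta t$ suspect labels. Both $f_v$ and $f_w$ are injective on the remaining labels. So we can choose a permutation $\pi_{vw}$ of $U$ that fixes every suspect label and satisfies $\pi_{vw}(a)=a'$ whenever $a,a'$ are not suspect and $f_v(a)$ is adjacent to $f_w(a')$. Edges with a late end receive the identity.

Suppose some list has size $t+r+1$. Then some vertex of $G$ has $s(v)\geq1$. Let $z$ be such a vertex of minimum degree. Since $|R(z)|>r$, we can choose $x^*\in R(z)$ with no neighbor in $p_h[I]$. For $w\in N_G(z)$, let $X_w$ be the set of labels $a$ such that $f_w(a)$ is adjacent to $x^*$, with $X_w=\varnothing$ if $w$ is late. We have $|X_w|\leq2$, and $|X_w|\leq1$ if $s(w)=0$. By the choice of $z$, at most $\min\{\deg_G(z),\,2m/\deg_G(z)\}\leq\sqrt{2m}$ neighbors $w$ of $z$ have $s(w)\geq1$. Hence $\sum_w|X_w|\leq\deg_G(z)+\sqrt{2m}$.

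All these objects are determined by $\omega=(T,u_0,I,(f_v),p_h)$. Fix a scheme for \ref{item:a} or for \ref{item:b}, which may depend on $\omega$. Let $\mathcal S$ be the event described in the corresponding part of Lemma~\ref{lem:reduce}. We will prove that
\begin{equation}\label{eq:goal}
\Pr[\mathcal S]\,\leq\,500\zeta,
\end{equation}
where the probability is over both $\omega$ and $b_1,b_2,\ldots$. This implies the lemma. Indeed, apply \eqref{eq:goal} to the schemes that are optimal for each $\omega$, and choose an $\omega$ for which the two conditional probabilities add up to at most $1000\zeta=\eta$.

\subsection{Estimates}

We treat \ref{item:a} and \ref{item:b} together. Statements about $z$ and $x^*$ apply only in case \ref{item:b}. Let $V^*$ be the set of tame and wild vertices, with $z$ removed in case \ref{item:b}. Put $x_v=f_v(\phi(v))$ for $v\in V^*$, put $x_z=x^*$, and let $B=\{b_1,\ldots,b_r\}$.

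The dependence of the scheme on $\omega$ and on $b_1,b_2,b_3$ costs only a constant factor. Indeed, given these, each $\phi(v)$ is either one of $b_1,b_2,b_3$ or a fresh uniform label. Summing over the possibilities, for any non-negative function $\Phi$ determined by $\omega$ and $A$ we get
\begin{equation}\label{eq:dominate}
\E\,\Phi(\phi(v),\phi(w))\,\leq\,13\,\E\,\Phi(a,a')+4\,\E\,\Phi(a,a),
\end{equation}
where $a,a'$ are uniform labels independent of everything else. The last term can be dropped if the left side is restricted to the event $j(v)\neq j(w)$. The same holds with $b_i$ in place of $\phi(w)$. All first-moment estimates below that involve $\phi$ are understood to start with \eqref{eq:dominate}.

\begin{cl}\label{cl:proper}
The probability that $\mathcal S$ occurs and two of the colors $x_v$ are adjacent is at most $416\zeta$.
\end{cl}

\begin{proof}
Suppose $\mathcal S$ occurs and $x_v$ is adjacent to $x_w$. Neither vertex is $z$, by the definition of the sets $X_w$. Since $vw$ is not violated, one of $\phi(v)$ and $\phi(w)$ is suspect for $vw$. As $\pi_{vw}$ fixes the suspect labels, we also have $j(v)\neq j(w)$. At most $16\zeta t$ pairs $(a,a')$ include a suspect label and have $f_v(a)$ adjacent to $f_w(a')$. By \eqref{eq:dominate}, the probability is at most $m\cdot13\cdot16\zeta/t\leq416\zeta$.
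\end{proof}

A \emphd{threat} is a pair $(a,w)$ such that $w\in V^*$ is wild, $\phi(w)$ collides at $w$, and $x_w=w^a$. In this case $w^a\in Q_w$, so $a$ collides at $w$. Let $Z$ be the set of all $a\in U\setminus B$ that occur in a threat. By construction,
\begin{equation}\label{eq:compatible}
\text{no color $T(a)$ with $a\notin B\cup Z$ is adjacent to any $x_v$.}
\end{equation}
For a fixed colliding label, $f_w$ takes any given value with probability at most $1/(\zeta t)$, whatever the values of $T$, $u_0$, $I$, $A$, and the other maps $f_v$. Moreover, $w$ ranges over a fixed set of size $O(1)$. Together with \eqref{eq:dominate}, this gives the following rule.
\begin{equation}\label{eq:threat}
\parbox{0.85\textwidth}{In a first-moment estimate that does not otherwise involve $f_w$, a sum over threats $(a,w)$ may be replaced, at the cost of a factor $O(1)$, by a single independent uniformly random $a\in U$ and the worst choice of $w$.}
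\end{equation}
In particular, the expected number of threats is $O(1)$. Markov's inequality and Lemma~\ref{lem:rigid} now yield the next claim.

\begin{cl}\label{cl:threats}
There are constants $M\in\mathbb N$ and $\theta\in(0,1)$, depending only on $\zeta$, such that the following holds with probability at least $1-2\zeta$. We have $|Z|\leq M$ and, if $T$ is poor, there is no threat $(a,w)$ with $a$ being $\theta$-rigid at $w$. \qed
\end{cl}

We say that $v\in V^*$ \emphd{strays} to a color $c\in L(u)$, where $u\in U$, if $x_v$ is adjacent to $c$ and $c\neq u^{\phi(v)}$. Let $Y(u)$ be the set of colors of $u$ to which some vertex strays. Thus all colors of $u$ adjacent to $\{x_v:v\in V^*\}$ lie in $u^B\cup Y(u)$.

If $v$ strays into $L(u)$ and $a=\phi(v)$, then $a$ collides at $v$ or $v[u^a]\neq v^a$. So Lemma~\ref{lem:switch}\ref{s1},\ref{s3} shows that, for an independent uniformly random $u$,
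\begin{equation}\label{eq:stray}
\Pr[v\text{ strays into }L(u)]=O(d(v)/t),\qquad\text{and hence}\qquad\E|Y(u)|=O(m^{0.01}).
\end{equation}

\begin{cl}\label{cl:typical}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{t1} $|Y(u)|\leq m^{0.55}$ for all $u\in B\cup Z$.
\item\label{t2} At every $y\in V(J)$ with $s(y)\geq m^{0.01}$, there are at least $s(y)/3$ disjoint collisions that avoid $A$.
\item\label{t3} If $T$ is rich, then at least $m^{0.6}$ vertices $u\in A\setminus(B\cup Z)$ satisfy $s(u)\geq K$ and $|Y(u)|\leq K/4$.
\end{enumerate}
\end{cl}

\begin{proof}
The bound \eqref{eq:stray} also holds for $u=b_i$, because a vertex $v$ with $\phi(v)=u$ strays into $L(u)$ only if $u$ collides at $v$. For a threat $(a,w)$, the vertex $w$ contributes at most $1$ to $|Y(a)|$, and \eqref{eq:threat} applies to the other vertices. So $\E\sum_{u\in B\cup Z}|Y(u)|=O(rm^{0.01})=O(m^{0.51})$, which gives \ref{t1}.

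Given $T$, the probability that $A$ contains at least $s(y)/7$ of the vertices colliding at $y$ is at most $4^{s(y)}(h/t)^{s(y)/7}\leq2^{-s(y)}$. A union bound over $y$ gives \ref{t2}.

With probability $1-o(1)$, we have $\sum_u|Y(u)|\leq m^{0.02}t$ and $|B\cup Z|\leq m^{0.6}$. Then at most $4m^{-0.08}t$ vertices have $|Y(u)|>K/4$. If $T$ is rich, at least $m^{-0.02}t/2$ vertices of $U\setminus(B\cup Z)$ therefore satisfy the two conditions in \ref{t3}. Given $\omega$ and the labels $b_i$, the number of them in $A\setminus\{p_h\}$ is hypergeometric with mean $\Omega(m^{0.68})$. Chebyshev's inequality gives \ref{t3}.
\end{proof}

To deal with poor $T$, we call a vertex $u\in A$ \emphd{safe} if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $u\notin B\cup Z$, $s(u)<K$, and no vertex of $A$ collides at $u$.
\item\label{S2} $u[I]\subseteq R(u)$.
\item\label{S3} $Y(u)$ is disjoint from $u[I]\cup u^A$.
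\item\label{S4} $u[p_i^a]=u^a$ for all $a\in Z$ and $i\leq M$.
\item\label{S5} For every threat $(a,w)$, the vertex $a$ does not collide at $u$, no vertex other than $w$ strays to $u^a$, and $u^a$ is not adjacent to $x^*$.
\end{enumerate}

\begin{cl}\label{cl:safe}
With probability $1-o(1)$, either $T$ is rich or the following holds. At least $h/2$ vertices of $A$ are safe, including $p_1,\ldots,p_M$ and $p_h$, and $x^*$ has no neighbor in $p_h[I]\cup p_h^A$.
\end{cl}

\begin{proof}
Fix an index $i'\leq h$ and let $u=p_{i'}$. We show that the probability that $T$ is poor and $u$ is not safe is $o(1)$, uniformly in $i'$. The assertions about safe vertices then follow from Markov's inequality. Each condition below is considered on the event that the earlier ones hold.

Condition \ref{S1} fails with probability $O(r/t+m^{-0.02}+Kh/t)=o(1)$. Each element of $I$ is uniform in $R(u_0)$, so by Lemma~\ref{lem:switch}\ref{s2}, condition \ref{S2} fails with probability $O(rK/t)=o(1)$.

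For \ref{S3}, first suppose that $x_v=v[u[c]]$ for some $c\in I$. If $v$ is tame, then $f_v$ avoids $R(v)\cap v[I]$, so $v[c]\notin R(v)$ or $v[u[c]]\neq v[c]$. By Lemma~\ref{lem:switch}\ref{s2},\ref{s4}, this has probability $O(d(v)/t)$. The probability that $v$ is wild is trivially $O(d(v)/t)$ as well. In addition, $\phi(v)$ must take one of at most two prescribed values. Summing over $v$ and $c$, we see from \eqref{eq:dsum} that $Y(u)$ meets $u[I]$ with probability $O(rm^{0.01}/t)=o(1)$. Next, $u^u=T(u)\notin Y(u)$ by \eqref{eq:compatible}. Each color of $u$ equals $u^p$ for at most one $p$ that does not collide at $u$, and $A\setminus\{u\}$ is a uniformly random subset of $U\setminus\{u\}$. So by \eqref{eq:stray}, $Y(u)$ meets $u^A$ with probability $O(m^{0.01}h/t)=o(1)$.

For the last two conditions we use \eqref{eq:threat}. By Lemma~\ref{lem:switch}\ref{s3}, condition \ref{S4} fails with probability $O((K+r)/t)$. In \ref{S5}, a uniformly random $a$ collides at $u$ with probability at most $2K/t$. The probability that it does not collide and $u^a$ is a prescribed color is at most $1/t$. So by \eqref{eq:stray}, condition \ref{S5} fails with probability $O((K+m^{0.01})/t)$.

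Finally, $x^*$ has no neighbor in $p_h[I]$ by its choice, and it is not adjacent to $T(p_h)$ because $x^*\in R(z)$. Given $\omega$, the probability that $x^*$ is adjacent to $p_h^p$ for some $p\in A\setminus\{p_h\}$ not colliding at $p_h$ is $O(h/t)$.
\end{proof}

\subsection{Completing the coloring}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
It remains to prove \eqref{eq:goal}. By Markov's inequality, with probability $1-o(1)$ over $\omega$ and the labels $b_i$, the conditional probability that a conclusion of Claim~\ref{cl:typical} or Claim~\ref{cl:safe} fails is less than $(\theta/2)^M$. Suppose \eqref{eq:goal} is false. By Claims~\ref{cl:proper} and \ref{cl:threats}, we can then fix $\omega$ and the labels so that this bound holds, the colors $x_v$ are pairwise non-adjacent, and the conclusion of Claim~\ref{cl:threats} holds. We will construct a proper coloring of $J$, which is a contradiction.

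Write $Z=\{a_1,\ldots,a_\ell\}$, where $\ell\leq M$, and fix a threat $(a_i,w_i)$ for each $i$. If $T$ is poor, then no $a_i$ is $\theta$-rigid at $w_i$. So, with conditional probability at least $(\theta/2)^M$,
\begin{equation}\label{eq:partners}
p_i^{a_i}\text{ is not adjacent to }x_{w_i}\qquad\text{for all }i\leq\ell.
\end{equation}
Hence we can fix $A$ so that the conclusions of Claims~\ref{cl:typical} and \ref{cl:safe} hold and, if $T$ is poor, so does \eqref{eq:partners}.

If $T$ is rich, let $P=\varnothing$, and let $W$ be the set of vertices given by Claim~\ref{cl:typical}\ref{t3}. If $T$ is poor, let $P=\{p_1,\ldots,p_\ell\}$, and let $W$ be the set of safe vertices of $A\setminus P$. In both cases $|W|\geq m^{0.6}$. Put
\[
U^*=W\cup B\cup Z\qquad\text{and}\qquad t^*=|U^*|\leq|W|+r+\ell.
\]
Use the colors $x_v$ on $V^*$ and on $z$, use $T$ on $U\setminus(U^*\cup P)$, and give each $p_i\in P$ the color $c_i=p_i^{a_i}$.

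This partial coloring is proper. By \eqref{eq:compatible}, only the colors $c_i$ need checking. By \ref{S5}, the vertex $a_i$ does not collide at $p_i$, so $c_i$ is not adjacent to any retained color of $T$. For $i'\neq i$, conditions \ref{S4} and \ref{S5} give $p_{i'}[c_i]=p_{i'}^{a_i}\neq c_{i'}$. Since $a_i\notin B$ and $a_i$ does not collide at $p_i$, we have $c_i\notin p_i^B$. So \ref{S5} and \eqref{eq:partners} show that $c_i$ is not adjacent to any $x_v$.

We now count the colors that remain available on $U^*$. The color $x^*$ blocks at most one color in each list. By Claim~\ref{cl:typical}\ref{t1}, a vertex $u\in B\cup Z$ has at least
\[
(t+r)-(t-t^*)-r-|Y(u)|-1\,\geq\,t^*-|W|\,=\,|B\cup Z|
\]
available colors.

Suppose $T$ is rich and $u\in W$. Apart from the neighbor of $x^*$, the blocked colors of $u$ lie in $u^{U\setminus(W\cup Z)}\cup Y(u)$. By Claim~\ref{cl:typical}\ref{t2}, the set $U\setminus(W\cup Z)$ contains at least $K/3-M$ disjoint collisions at $u$. So at most
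\[
t-|W|-\ell-(K/3-M)+K/4+1\,\leq\,t-|W|-\ell
\]
colors are blocked, and at least $t^*$ are available.

Suppose $T$ is poor and $u\in W$. By \ref{S1} and \ref{S2}, the set $u[I]\cup u^{W\cup P}$ has $r+|W|+\ell\geq t^*$ elements, and it is disjoint from $u^{U\setminus(W\cup P)}$. The latter set contains $u^B$, the neighbors of the retained colors of $T$, and, by \ref{S4}, the neighbors of the colors $c_i$. Together with \ref{S3}, this shows that only $x^*$ can block a color in $u[I]\cup u^{W\cup P}$. Thus $u$ has at least $t^*-1$ available colors. The vertex $p_h$ belongs to $W$ and, by Claim~\ref{cl:safe}, it has at least $t^*$.

In either case, we can color the clique $U^*$ greedily. We start with $B\cup Z$, continue with $W$, and, if $T$ is poor, end with $p_h$.

Only late vertices remain. Let $v$ be one of them. By Claim~\ref{cl:typical}\ref{t2}, at least $s(v)/3-r-M\geq\deg_G(v)$ disjoint collisions at $v$ avoid $A\cup B\cup Z$, and their vertices have kept their colors from $T$. So $U$ blocks at most $t-\deg_G(v)$ colors of $v$, while its neighbors in $G$ block at most $\deg_G(v)$. Since $|L(v)|>t$, the late vertices can be colored greedily. This gives a proper coloring of $J$, the desired contradiction.
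\end{proof}

\section{Joins with cliques of linear size: Proofs of Theorems~\ref{theo:main} and \ref{theo:Z}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assume $\epsilon\leq1/2$. By Theorem~\ref{theo:old}, graphs with boundedly many edges are handled by the choice of $C$, so we may assume $m$ is large. By Proposition~\ref{prop:basic}, we may assume that $G$ is $k$-critical with $k\geq4$ and that $t=\lceil(2/3+\epsilon)m\rceil$. Then $m\leq(3/2-\epsilon/2)(t-2)$. Let $c\leq1$ be the constant given by Lemma~\ref{lem:model} for $\epsilon/2$. Put $r=k-1$, and recall that $G$ has minimum degree at least $r$.

Let $(L,H)$ be a bad full $(t+r)$-fold cover of $G\vee K_t$. By Proposition~\ref{prop:basic}, it is enough to show that it is canonical. We use the notation $y[\,\cdot\,]$ from \S\ref{sec:reduction}.

\medskip\noindent\textbf{Case 1: $v[u'[a]]=v[a]$ for all $u,u'\in U$, $a\in L(u)$, and $v\in V(G)$.}
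Fix $u_0\in U$ and, for $a\in L(u_0)$, give each color $y[a]$ the label $a$. By assumption, the matchings between $U$ and $V(G)$ join equal labels. Adjacent colors in the clique have the same neighbor in $L(v)$ for any $v\in V(G)$, so they also have equal labels.

The matchings on the edges of $G$ form a permutation system $\pi$ with $t+r$ labels. If $\delta(\pi)>0$, then Lemma~\ref{lem:model} gives a proper coloring of $G$ that uses at most $r$ labels. Giving the clique $t$ other labels extends it to $G\vee K_t$, which is impossible. So $\delta(\pi)=0$, and the cover is canonical.

\medskip\noindent\textbf{Case 2: $v[u'[a]]\neq v[a]$ for some $u,u'\in U$, $a\in L(u)$, and $v\in V(G)$.}
Let $a'$ be the neighbor of $v[a]$ in $L(u')$. Then $a$ and $a'$ are not adjacent. Use them on $u$ and $u'$, and delete their neighbors. The list of $v$ loses only one color. After deleting further colors and adding edges, we obtain a bad $r$-saturated cover of $G\vee K_N$, where $N=t-2\geq2m/3$, in which $|L(v)|=N+r+1$.

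Apply Lemma~\ref{lem:reduce} with $\eta=10^{-5}c$ to obtain $\pi$, $z$, and the sets $X_w$. Comparing Lemma~\ref{lem:reduce}\ref{item:a} with Lemma~\ref{lem:model}, we see that $\delta(\pi)\leq10^{-5}$. Every neighbor of $z$ is incident to at least two edges of $G-z$, so $\deg_G(z)\leq m/2$.

Consider the scheme that always uses a fixed proper $r$-coloring $j$ of $G-z$. Let $\xi_i$ be the sum of $|X_w|$ over the neighbors $w$ of $z$ with $j(w)=i$. Then $\sum_i\xi_i\leq m/2+\sqrt{2m}$. Since $r\leq\sqrt{2m}$, the numbers $(\xi_i+i-1)/N$ for $i\in[r]$ are each at most $4/5$, and their sum is at most $3$. By \eqref{eq:product}, with probability at least $5^{-4}$ the labels $b_1,\ldots,b_r$ are distinct and $\phi(w)\notin X_w$ for all $w\in N_G(z)$. When the labels are distinct, an edge can be violated only by a twist, and this happens with probability at most $m\delta(\pi)/N\leq10^{-4}$. As $5^{-4}-10^{-4}>\eta$, this contradicts Lemma~\ref{lem:reduce}\ref{item:b}. So Case 2 cannot occur.
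\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Z}]
Assume $\epsilon\leq1/2$, and let $r=\chi(G)$. Vertices of degree less than $r$ can be colored last, and adding a universal vertex increases $\chi_\DP$ by at most $1$. So it is enough to find $t\leq(1+\epsilon)\mc(G')+C$ with $\chi_\DP(G'\vee K_t)\leq t+r$, where $G'$ is the largest subgraph of $G$ with minimum degree at least $r$. Let $m$ be the number of edges of $G'$. If $m$ is bounded, we use the bound $Z_\DP(G')\leq3m$ from \cite{BKZ}.

Otherwise, let $t=\lceil(1+\epsilon)\mc(G')\rceil$. Since $m/2\leq\mc(G')\leq m$, we have $m/2\leq t\leq2m$. Take any permutation system on $G'$ with $t$ labels, and consider the scheme that always uses a fixed proper $r$-coloring of $G'$. Each class sends at most $\mc(G')\leq t/(1+\epsilon)$ edges to the earlier classes. By \eqref{eq:product}, the success probability is bounded below by a positive constant that depends only on $\epsilon$. So Lemma~\ref{lem:reduce}\ref{item:a} shows that, for large $m$, the graph $G'\vee K_t$ has no bad full $(t+r)$-fold cover. Every bad $(t+r)$-fold cover extends to a full one, so $\chi_\DP(G'\vee K_t)\leq t+r$.

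The last assertion follows from $\mc(G)\leq n^2/4$ and the bound $Z_\DP(n)\geq n^2/4-O(n)$ of \cite{BKZ}.
\end{proof}

\section{The constant $2/3$ is optimal: Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

We use a cover made of cyclic shifts, as in the lower bound of \cite{BKZ}. The difficulty is to make the underlying graph critical. For this we encode a minimally unsatisfiable system of constraints in a graph, an idea familiar from complexity theory \cite{CM}. The encoding uses the odd-cycle device from Toft's dense $4$-critical graphs \cite{Toft}.

A \emphd{pattern} is a triple $(F_1,F_2,F_3)$ of disjoint nonempty sets of vertices. It \emphd{occurs} in a $3$-coloring if the three sets are monochromatic and have distinct colors. The \emphd{gadget} of the pattern consists of a new vertex $g$ and three new odd cycles $C_1,C_2,C_3$, where $C_i$ has length between $|F_i|+1$ and $|F_i|+2$. Each vertex of $C_i$ is joined to exactly one vertex of $F_i\cup\{g\}$, and every vertex of $F_i\cup\{g\}$ is used.

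\begin{lem}\label{lem:gadget}
A $3$-coloring of $F_1\cup F_2\cup F_3$ extends properly to the gadget if and only if the pattern does not occur. If any edge of the gadget is deleted, then every $3$-coloring extends.
\end{lem}

\begin{proof}
An odd cycle is colorable from lists of size $2$ exactly when the lists are not all equal. So a coloring of $F_i\cup\{g\}$ extends to $C_i$ exactly when it is not constant. We can choose a color for $g$ that achieves this for all three $i$ unless the pattern occurs. If an edge with an end in $C_i$ is deleted, then every coloring of $F_i\cup\{g\}$ extends to $C_i$. In that case, if the pattern occurs, we give $g$ the color of $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Take a vertex $\gamma$. For each $i\in\mathbb Z_3$, take vertices $\alpha_i,\beta_i$ and sets $X_i,Y_i$ of size $s$. Add the triangle $\gamma\alpha_i\beta_i$, join $\beta_i$ to $X_i$, and join $\alpha_i$ to $Y_i$. Also add all edges between $X_i$ and $Y_i$; these edges form the \emphd{$i$-th block}.

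In a $3$-coloring, a vertex of $X_i$ is \emphd{plain} if it has the color of $\alpha_i$, and a vertex of $Y_i$ is \emphd{plain} if it has the color of $\beta_i$. Suppose the three triangles are properly colored. Then either $\alpha_0,\alpha_1,\alpha_2$ have the same color, or there is a unique $j$ such that $\alpha_j,\alpha_{j+1},\beta_{j+2}$ have the same color. We call these the \emphd{uniform state} and \emphd{state $j$}. Each of the following situations is the occurrence of a pattern that puts $\gamma,\alpha_i,\beta_i$ in different sets for every $i$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} The state is uniform.
\item\label{B} For given $j$ and $v\in X_i\cup Y_i$ with $i\neq j$: the state is $j$, and $v$ has the color of $\gamma$.
\item\label{C} For given $j$ and $P\in\{X_j,Y_j\}$: the state is $j$, and all vertices of $\bigcup_i(X_i\cup Y_i)\setminus P$ are plain.
\end{enumerate}
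Attach the gadgets of all these patterns to obtain $G_s$. There are $O(s)$ patterns of bounded size and six of size $O(s)$. So $G_s$ has $O(s)$ vertices and $3s^2+O(s)$ edges.

Consider a $3$-coloring of $G_s$ that is proper on all edges outside the blocks. A vertex of $X_i\cup Y_i$ that is not plain has the color of $\gamma$. By \ref{A}, the coloring is in some state $j$. By \ref{B},
\begin{equation}\label{eq:plain}
\text{all vertices of blocks $j+1$ and $j+2$ are plain.}
\end{equation}
By \ref{C}, each of $X_j$ and $Y_j$ then contains a vertex with the color of $\gamma$. So some edge of block $j$ is monochromatic, and $G_s$ is not $3$-colorable.

Next we check that $G_s-e$ is $3$-colorable for every edge $e$. By Lemma~\ref{lem:gadget}, it suffices to color the vertices outside the gadgets properly so that no pattern occurs, except possibly the one whose gadget contains $e$. In the following list, block vertices that are not mentioned are plain.
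\begin{itemize}
\item If $e$ is in the gadget of \ref{A}, use the uniform state.
\item If $e$ is in a gadget of type \ref{B}, use state $j$ and give $v$ the color of $\gamma$.
\item If $e$ is in a gadget of type \ref{C}, use state $j$ and give one vertex of $P$ the color of $\gamma$.
\item If $e$ is in block $j$, use state $j$ and give both ends of $e$ the color of $\gamma$.
\item If $e=x\beta_j$ with $x\in X_j$, use state $j$, give $x$ the color of $\beta_j$, and give all of $Y_j$ the color of $\gamma$. The edges from $Y_j$ to $\alpha_j$ are treated symmetrically.
\item If $e$ is in the triangle $\gamma\alpha_i\beta_i$, give its two ends one color and the third vertex another, and color the other triangles properly. Then no pattern occurs. If $e=\alpha_i\beta_i$, give $X_i$ and $Y_i$ the two colors not used on $\alpha_i$, one each.
\end{itemize}
As $G_s$ has no isolated vertices, it is $4$-critical.

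Let $t=2s^2-2$ and $q=t+3=2s^2+1$. Define a $q$-fold cover of $G_s\vee K_t$ whose lists are labeled by $\mathbb Z_q$. Outside the blocks, the matchings join equal labels. Number the edges of each block from $1$ to $s^2$. If $xy$ is edge number $\ell$ of block $i$, with $x\in X_i$, then join label $a$ at $x$ to label $a+\ell$ at $y$ for all $a\in\mathbb Z_q$. This cover is not canonical, since the matchings around a triangle formed by $x$, $y$, and a clique vertex compose to a nontrivial shift.

Suppose this cover has a proper coloring. The clique uses $t$ distinct labels, so $G_s$ uses only the other three, and \eqref{eq:plain} holds for the state $j$ of the resulting $3$-coloring. Since $\alpha_{j+1}$ and $\beta_{j+2}$ have the same color, there are labels $a\neq b$ such that $X_{j+1}$ and $Y_{j+2}$ have label $a$, while $Y_{j+1}$ and $X_{j+2}$ have label $b$. One of $b-a$ and $a-b$ lies in $\{1,\ldots,s^2\}$. So the ends of some edge in block $j+1$ or block $j+2$ have adjacent colors, a contradiction.

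Thus $G_s\vee K_{2s^2-2}$ is not robustly critical. By Proposition~\ref{prop:basic}, neither is $G_s\vee K_t$ for any smaller $t$.
\end{proof}

\section{Joins with small cliques are strongly critical: Proof of Theorem~\ref{theo:list}}\label{sec:list}

We use the following theorem, which confirmed a conjecture of Ohba.

\begin{thm}[Noel--Reed--Wu \cite{NRW}]\label{theo:NRW}
A graph $F$ with at most $2\chi(F)+1$ vertices can be properly colored from any lists of size at least $\chi(F)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{theo:list}]
Joining with a clique preserves both criticality and vertex-criticality. Let $k=\chi(G)$, and let $L$ be a non-constant assignment of lists of size $t+k-1$ to $G\vee K_t$. We must find a proper $L$-coloring. As before, let $U$ be the set of added vertices. Fix $W\subseteq U$ with $|W|=n$, and put $Y=V(G)\cup W$.

We color vertices of $U\setminus W$ one at a time, deleting each color we use from all lists. Let $t'$ denote the current number of uncolored vertices of $U$. Then every current list has size at least $t'+k-1$. Call a vertex \emphd{tight} if equality holds for it. A vertex that is not tight never becomes tight. As long as there are a tight $y\in Y$ and an uncolored $u\in U\setminus W$ with $L(u)\not\subseteq L(y)$, give $u$ a color from $L(u)\setminus L(y)$. After this step, $y$ is no longer tight.

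Suppose that no vertex of $Y$ is tight when the process stops. Color the rest of $U\setminus W$ greedily. What remains is a copy of $G\vee K_n$ with lists of size at least $n+k$, and Theorem~\ref{theo:NRW} applies.

Otherwise, fewer than $|Y|=2n\leq|U\setminus W|$ steps were made, so $U\setminus W$ still has an uncolored vertex. Since the process has stopped, all uncolored vertices of $U\setminus W$ and all tight vertices of $Y$ have the same list $C$, of size $t'+k-1$. Some $y^*\in Y$ is not tight, for otherwise no step was made and $L$ is constant. Give $y^*$ a color outside $C$, and delete this color from all lists. Every remaining list still has size at least $t'+k-1$. By vertex-criticality, the remaining graph $(G\vee K_{t'})-y^*$ has chromatic number $t'+k-1$. It has $n+t'-1$ vertices, and $t'\geq n$, so Theorem~\ref{theo:NRW} completes the coloring.
\end{proof}

Since $G_s$ has $O(s)$ vertices, $2s^2-2\geq3|V(G_s)|$ for all large $s$. Corollary~\ref{cor:separate} therefore follows from Theorems~\ref{theo:lower} and \ref{theo:list}.

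\end{document}
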